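\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Characterizing and counting entourage covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut characterized the entourage covers of compact smooth manifolds of dimension at least $3$, leaving dimension $2$ open. We characterize them for every Peano continuum without free arcs: they correspond to the subgroups that are normally generated, modulo small loops, by finitely many simple closed curves. This includes all compact surfaces and the Sierpinski Gasket and Carpet. For example, a cover of the $2$-torus is an entourage cover exactly when it is universal or cyclic. The hypothesis on free arcs cannot be dropped. We also improve Plaut's bound on the number of entourage covers of size at least $\varepsilon$ to $2^{\min\{n!,\,2^{N}\}}$, where $n$ and $N$ are the covering numbers at radii $\frac{\varepsilon}{2}$ and $\frac{\varepsilon}{4}$. For all large $n\leq N$ this is optimal up to an absolute constant in the top exponent.
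\end{abstract}

\section{Introduction}

The $\delta$-covers of Sormani-Wei (\cite{SW}) unwrap a compact geodesic space one scale at a time, and the scales at which they change form the Covering Spectrum. Plaut-Wilkins (\cite{PW1}, \cite{PW2}) recovered these covers from the discrete homotopy theory of Berestovskii-Plaut (\cite{BP}). In \cite{P}, Plaut used that theory to single out a larger class, the entourage covers, which depends only on the topology of the space, and he built new length-type spectra from it. Two basic problems about this class are to identify its members and to count those of a given size. They are the subject of this paper.

Throughout, $X$ is a Peano continuum with a compatible geodesic metric; such a metric exists by the Bing-Moise Theorem (\cite{B}, \cite{M}). Balls are open, and $E_{\varepsilon}:=\{(x,y):d(x,y)<\varepsilon\}$. An \textit{entourage} is a symmetric set $E\subset X\times X$ containing some $E_{\varepsilon}$, and $B(x,E):=\{y:(x,y)\in E\}$. Following \cite{P}, $E$ is \textit{chained} if

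\begin{itemize}
\item[(C1)] $E$ lies in the closure of its interior, and
\item[(C2)] for all $(x,y)\in E$ and $\delta>0$, there is a finite sequence in $B(x,E)\cap B(y,E)$ from $x$ to $y$ with steps of length less than $\delta$.
\end{itemize}

A chained entourage determines a regular covering map $\phi_{E}:X_{E}\rightarrow X$, recalled in the next section, and these maps are the \textit{entourage covers}. We write $K_{E}$ for the corresponding normal subgroup of $\pi_{1}(X)$, and $K_{\delta}$ when $E=E_{\delta}$. The group $K_{\delta}$ is the normal closure of the loops that lie in balls of radius $\frac{3\delta}{2}$.

Plaut proved that if $X$ is semilocally simply connected then $K_{E}$ is the normal closure of a finite set, and that for compact smooth manifolds of dimension at least $3$ every such subgroup occurs (\cite{P}, Theorems 5 and 8, Corollary 9). He also treated the circle. He left open the case of surfaces, mentioning the $2$-torus in particular, and the problem is stated again as open in \cite{P2}. We know of no later progress. To state our answer, recall that an arc in $X$ is \textit{free} if it becomes an open subset of $X$ when its endpoints are removed.

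\begin{theorem}
\label{char}Let $X$ be a Peano continuum and $K$ be a normal subgroup of $\pi_{1}(X)$. Consider the following conditions.

\begin{enumerate}
\item[(a)] $K$ corresponds to an entourage cover.
\item[(b)] For some $\delta>0$, $K$ is the normal closure of $K_{\delta}$ and finitely many simple closed curves.
\end{enumerate}

Then (a) implies (b), with every sufficiently small $\delta$. If $X$ has no free arc then (b) implies (a), and the entourage may be chosen open.
\end{theorem}

No semilocal simple connectivity is assumed, so the equivalence holds for the Sierpinski Gasket and Carpet and the Menger curve. For manifolds it takes the same form in every dimension.

\begin{corollary}
\label{manifold}A regular cover of a compact connected topological manifold, with or without boundary, is an entourage cover if and only if its subgroup is the normal closure of finitely many simple closed curves.
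\end{corollary}

In dimension at least $3$ every loop is freely homotopic to a simple closed curve, and we recover Plaut's criterion. In dimension $2$ the two criteria differ (Example \ref{surfaces}).

\begin{corollary}
\label{torus}A connected cover of the $2$-torus is an entourage cover if and only if it is the universal cover or its deck group is cyclic (finite or infinite).
\end{corollary}

Free arcs are a real obstruction, and the obstruction comes entirely from (C1).

\begin{theorem}
\label{free}There is a finite graph for which (b) does not imply (a). If (C1) is omitted from the definition of a chained entourage, then (a) and (b) are equivalent for every Peano continuum.
\end{theorem}

We turn to counting. Let $NC(\varepsilon)$ be the number of equivalence classes of covers $\phi_{E}$ with $E$ chained and $E_{\varepsilon}\subset E$. The jumps of this function form the Extended Covering Spectrum of \cite{P}. Let $C(X,r)$ be the least number of $r$-balls that cover $X$. Theorem 1 of \cite{P} states that
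\[
NC(\varepsilon)\leq2^{N^{40n}},\quad\text{where }n=C(X,\tfrac{\varepsilon}{2})\text{ and }N=C(X,\tfrac{\varepsilon}{4}).
\]
Thus $\log_{2}\log_{2}NC(\varepsilon)\leq40n\log_{2}N$. The correct order in the worst case turns out to be $\min\{n\log n,N\}$.

\begin{theorem}
\label{count}

\begin{enumerate}
\item If $X$ is a compact geodesic space, $n=C(X,\frac{\varepsilon}{2})$ and $N=C(X,\frac{\varepsilon}{4})$, then
\[
NC(\varepsilon)\leq2^{\min\{n!,\,2^{N}\}}.
\]

\item There are absolute constants $c>0$ and $n_{0}$ such that for all $N\geq n\geq n_{0}$ and $\varepsilon>0$, some compact geodesic space $X$ satisfies $C(X,\frac{\varepsilon}{2})\leq n$, $C(X,\frac{\varepsilon}{4})\leq N$ and
\[
NC(\varepsilon)\geq2^{2^{c\min\{n\log_{2}n,\,N\}}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $E=E_{\varepsilon}$, the implication from (a) to (b) is contained in the work of Plaut-Wilkins on essential circles (\cite{PW1}, \cite{PW2}); see also Virk (\cite{V}). Those circles are found by minimizing length. For general entourages we use instead the combinatorial Lemma \ref{hull}, together with Plaut's description of $K_{E}$ by refined triads. The second part of Theorem \ref{count} relies on the familiar use of small cancellation to produce many normal subgroups.
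\end{remark}

\begin{remark}
In dimension at least $3$, Plaut also realizes each entourage cover as an $\varepsilon$-cover of a Riemannian metric. We make no such claim for surfaces. Our proof that (b) implies (a) uses (C2) exactly as stated in \cite{P}, and it does not address the stricter notion in which $x$ and $y$ must lie in a connected subset of $B(x,E)\cap B(y,E)$. Theorem \ref{count} holds for either notion. We have not determined the best constant $c$.
\end{remark}

\section{Basic Constructions}

An $E$\textit{-chain} is a finite sequence $\{x_{0},...,x_{k}\}$ with all $(x_{t},x_{t+1})\in E$, and it is an $E$\textit{-loop} if $x_{0}=x_{k}$. We index loops cyclically and often write them as $(x_{t})$. An $E$\textit{-homotopy} is a finite succession of insertions or deletions of single points that keeps the endpoints fixed and produces an $E$-chain at each stage. Classes are denoted by $[\alpha]_{E}$ and concatenation by $\ast$. Free $E$-homotopy of loops is $E$-homotopy after conjugation by an $E$-chain, and a loop is $E$\textit{-null} if it is $E$-homotopic to a constant. For $E=E_{\delta}$ we speak of $\delta$-chains, and so on. The space $X_{E}$ consists of the classes of $E$-chains starting at the basepoint, and $\phi_{E}$ is the endpoint map.

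All sufficiently fine subdivisions of a path are $E$-homotopic. We let $K_{E}\subset\pi_{1}(X)$ be the normal subgroup of classes of loops whose fine subdivisions are $E$-null. A \textit{chording} of a $\delta$-chain is a path obtained by joining consecutive points by geodesics; its fine subdivisions are $\delta$-homotopic to the chain. We quote two facts.

\begin{itemize}
\item[(K1)] The lift to $X_{E}$ of a path starting at the basepoint ends at the class of its fine subdivisions. If $E$ satisfies (C2), every $E$-chain is $E$-homotopic to arbitrarily fine chains. Hence $X_{E}$ is connected and $\phi_{E}$ is the regular cover corresponding to $K_{E}$ (\cite{P}, Sections 2--4).

\item[(K2)] $K_{\delta}$ is the normal closure of the loops lying in balls of radius $\frac{3\delta}{2}$ (\cite{PW2}). Every subgroup containing some $K_{\delta}$ corresponds to a connected cover (\cite{Sp}, Section 2.5).
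\end{itemize}

If $K$ is normal and contains $K_{\delta}$, we say that a $\delta$-loop \textit{belongs to} $K$ if a chording of it does. This depends only on the free $\delta$-homotopy class of the loop. When $E_{\delta}\subset E$, a $\delta$-loop belongs to $K_{E}$ exactly when it is $E$-null. Condition (C1) is not used in this section or the next.

\begin{lemma}
\label{moves}Two cyclic sequences $(x_{t})$, $(y_{t})$ are freely $a$-homotopic $a$-loops in each of the following cases.

\begin{enumerate}
\item For every $t$, the points $x_{t},x_{t+1},y_{t},y_{t+1}$ have pairwise distances less than $a$. This holds if $(x_{t})$ is a $b$-loop, $d(x_{t},y_{t})<r$ for all $t$, and $b+2r\leq a$.

\item For every $t$, $x_{t}$ and $x_{t+1}$ lie in $B(y_{t},\frac{a}{2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we may insert $y_{t}$ between $x_{t}$ and $x_{t+1}$ for every $t$. Since $d(y_{t-1},y_{t})<a$, we may then delete every $x_{t}$.
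\end{proof}

An $E$\textit{-triad} is a triple $x,y,z$ with $(x,y),(y,z),(z,x)\in E$. Its \textit{hull} is the set of points lying in at least two of $B(x,E)$, $B(y,E)$, $B(z,E)$. In particular, $B(x,E)$ is the hull of $x,x,x$.

\begin{lemma}
\label{hull}Every $E$-loop in the hull $T$ of an $E$-triad is $E$-null.
\end{lemma}

\begin{proof}
For $p\in T$ choose $u\in\{x,y,z\}$ with $(u,p)\in E$, and set $\beta_{p}:=[x,u,p]_{E}$. If $u^{\prime}$ is another choice then $[x,u,p]_{E}=[x,u,u^{\prime},p]_{E}=[x,u^{\prime},p]_{E}$, so $\beta_{p}$ is well defined. Any two points $p,q\in T$ admit a common choice of $u$. If also $(p,q)\in E$, then
\[
\beta_{p}\ast[p,q]_{E}=[x,u,p,q]_{E}=[x,u,q]_{E}=\beta_{q}.
\]
So $\beta_{p}\ast[\lambda]_{E}=\beta_{p}$ for every $E$-loop $\lambda$ in $T$ based at $p$, and $\lambda$ is $E$-null.
\end{proof}

\section{Triads and Simple Closed Curves}

Suppose that $E$ satisfies (C2) and $E_{\delta}\subset E$. A $\delta$\textit{-system} for $E$ assigns to each $(x,y)\in E$ a $\delta$-chain $\gamma_{xy}$ from $x$ to $y$ in $B(x,E)\cap B(y,E)$. We require that $\gamma_{yx}$ be the reversal of $\gamma_{xy}$, and that $\gamma_{xy}=\{x,y\}$ when $d(x,y)<\delta$. For an $E$-triad we put $\lambda_{xyz}:=\gamma_{xy}\ast\gamma_{yz}\ast\gamma_{zx}$, which is a $\delta$-loop in the hull. The next lemma is a form of the generation result in Section 4 of \cite{P}.

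\begin{lemma}
\label{gen}For any $\delta$-system, $K_{E}$ is the normal closure of $K_{\delta}$ and the loops $\lambda_{xyz}$.
\end{lemma}

\begin{proof}
These loops are $E$-null by Lemma \ref{hull}. Conversely, take an $E$-homotopy from a $\delta$-loop $\lambda$ to a constant, and in each of its chains replace every step $\{x,y\}$ by $\gamma_{xy}$. This leaves $\lambda$ unchanged. Each insertion or deletion now multiplies the $\delta$-homotopy class by a conjugate of some $\lambda_{xyz}$ or its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}.1]
Cover $X$ by balls $U_{i}=B(v_{i},\frac{\varepsilon}{2})$, $1\leq i\leq n$, and by balls $V_{j}=B(w_{j},\frac{\varepsilon}{4})$, $1\leq j\leq N$. Choose $\delta\leq\varepsilon$ so that any two points at distance less than $\delta$ lie in a common $U_{i}$ and in a common $V_{j}$. Let $E\supset E_{\varepsilon}$ satisfy (C2) and fix a $\delta$-system. Let $\lambda=(x_{t})$ be one of the loops in Lemma \ref{gen}, and $T$ be the hull of its triad.

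By a \textit{cycle} we mean an $\varepsilon$-loop that visits $k\geq3$ of the $v_{i}$ once each, and no other points. Up to starting point and direction there are at most $\sum_{k=3}^{n}\frac{n!}{2k(n-k)!}<n!$ cycles. Let $G$ be the graph on $v_{1},...,v_{n}$ in which distinct $v_{i},v_{j}$ are adjacent when $U_{i}\cap U_{j}\cap T\neq\varnothing$. Given a cycle of $G$, pick a point of $T$ in each consecutive intersection. By Lemma \ref{moves}.2 the cycle is freely $\varepsilon$-homotopic to the resulting $\varepsilon$-loop in $T$, so it is $E$-null by Lemma \ref{hull}.

Now choose $i_{t}$ with $x_{t},x_{t+1}\in U_{i_{t}}$. By Lemma \ref{moves}.2, $\lambda$ is freely $\varepsilon$-homotopic to $(v_{i_{t}})$. Apart from repeated points this is a closed walk in $G$, so it is a product of conjugates of cycles of $G$. With Lemma \ref{gen} we obtain:
\begin{equation}
K_{E}\text{ is the normal closure of }K_{\varepsilon}\text{ and the }E\text{-null cycles.}\label{fin}
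\end{equation}
Hence there are at most $2^{n!}$ possibilities for $K_{E}$.

For $S\subset\{1,...,N\}$, let $H_{S}$ be the normal closure of $K_{\varepsilon}$ and all $\frac{\varepsilon}{2}$-loops in $\{w_{j}:j\in S\}$. If $(w_{j_{t}})$ is such a loop and $p_{t}\in V_{j_{t}}$, then $(p_{t})$ is freely $\varepsilon$-homotopic to it by Lemma \ref{moves}.1. Take $S=\{j:V_{j}\cap T\neq\varnothing\}$. Choosing the $p_{t}$ in $T$ shows that $H_{S}\subset K_{E}$. Choosing $j_{t}$ with $x_{t},x_{t+1}\in V_{j_{t}}$, and $p_{t}=x_{t}$, shows that $\lambda$ belongs to $H_{S}$. So $K_{E}$ is generated by the groups $H_{S}$ that it contains, and there are at most $2^{2^{N}}$ possibilities.
\end{proof}

The following lemma is folklore.

\begin{lemma}
\label{scc}For any $\delta>0$, a loop $c$ lies in the normal closure $H$ of $K_{\delta}$ and the simple closed curves contained in the image of $c$.
\end{lemma}

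\begin{proof}
Let $\phi:Y\rightarrow X$ be the cover corresponding to $H$. If a lift of $c$ is not closed, its image contains an arc $\alpha:[0,1]\rightarrow Y$ joining two points of one fiber. Since $\phi\circ\alpha$ is locally injective, the nonempty set of pairs $s<t$ with $\phi(\alpha(s))=\phi(\alpha(t))$ is compact. Choose such a pair with $t-s$ least. Then $\alpha|_{[s,t]}$ is a non-closed lift of a simple closed curve in the image of $c$, contrary to the definition of $H$.
\end{proof}

\begin{definition}
Let $K$ be a normal subgroup containing $K_{r}$. A set $C\subset X$ is $r$-flat for $K$ if every $r$-loop in the open $r$-neighborhood of $C$ belongs to $K$.
\end{definition}

\begin{proposition}
\label{nec}Let $E\supset E_{\varepsilon}$ satisfy (C2), and let $0<\delta\leq r\leq\frac{\varepsilon}{5}$. Then $K_{E}$ is the normal closure of $K_{\delta}$ and finitely many simple closed curves, each of which is $r$-flat for $K_{E}$.
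\end{proposition}

\begin{proof}
By (\ref{fin}), applied with $\delta$ in place of $\varepsilon$, $K_{E}$ is the normal closure of $K_{\delta}$ and a finite set. So finitely many of the loops $\lambda_{xyz}$ suffice in Lemma \ref{gen}. Let $c$ be a chording of one of them and $T$ be the hull of its triad. Every point in the $r$-neighborhood of $c$ is at distance less than $2r$ from $T$. By Lemma \ref{moves}.1, an $r$-loop in this neighborhood is freely $\varepsilon$-homotopic to an $\varepsilon$-loop in $T$, so it is $E$-null. Therefore every simple closed curve in the image of $c$ is $r$-flat for $K_{E}$, and in particular lies in $K_{E}$. By Lemma \ref{scc}, $c$ lies in the normal closure of $K_{\delta}$ and finitely many of these curves.
\end{proof}

\section{Construction of Entourage Covers}

To kill a simple closed curve $C$, it is enough to add $W\times W$ to a small metric entourage, where $W$ is a set running along $C$. If the sets used for different curves intersect, new triads appear and too much may be killed. On a surface the curves themselves cannot usually be made disjoint. However, (C2) only asks that $W$ have connected closure, and this leaves enough room.

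\begin{lemma}
\label{open}Suppose that $X$ has no free arc, $C_{1},...,C_{k}$ are simple closed curves, and $\eta>0$. There are pairwise disjoint open sets $W_{1},...,W_{k}$ such that $W_{i}$ lies in the $\eta$-neighborhood of $C_{i}$, and $\overline{W_{i}}$ is connected and contains $C_{i}$.
\end{lemma}

\begin{proof}
A simple closed curve with an interior point contains a free arc. So $C:=C_{1}\cup\cdots\cup C_{k}$ is closed and nowhere dense.

Every subarc $I$ of any $C_{i}$ contains a point $p$ with a neighborhood that meets $C$ only in $I$. To see this, shrink $I$ for $j=1,...,k$ in turn so that it is either contained in $C_{j}$ or disjoint from $C_{j}$. In the first case, $I$ without its endpoints is open in $C_{j}$. So any point of the shrunken arc other than an endpoint will do.

Choose arcs $I_{m}\subset C_{i(m)}$, $m\geq1$, such that every subarc of $C_{i}$ contains some $I_{m}$ with $i(m)=i$. We construct disjoint arcs $J_{m}$ such that $J_{m}\cap C$ is one endpoint of $J_{m}$ and lies on $I_{m}$. The arcs $J_{1},...,J_{m-1}$ meet $C$ in a finite set. So by the preceding paragraph there is a ball $B(p,t)$, with $p\in I_{m}$ and $t<\frac{\eta}{2m}$, that misses these arcs and meets $C$ only in $I_{m}$. Take $q\in B(p,t)\setminus C$, and let $J_{m}$ be the part of a geodesic from $q$ to $p$ up to its first point in $C$.

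The set $F_{m}:=C\cup\bigcup_{l\neq m}J_{l}$ is closed, because $J_{l}$ lies within $\frac{\eta}{2l}$ of $C$. The open sets
\[
O_{m}:=\{x:d(x,J_{m})<\min\{\tfrac{\eta}{2},d(x,F_{m})\}\}
\]
are pairwise disjoint, and $O_{m}$ contains the connected set $J_{m}\setminus C$. Let $O_{m}^{\prime}$ be the component of $O_{m}$ containing $J_{m}\setminus C$. It is open, since $X$ is locally connected. Put $W_{i}:=\bigcup_{i(m)=i}O_{m}^{\prime}$, which lies in the $\eta$-neighborhood of $C_{i}$. The closure of each $O_{m}^{\prime}$ meets $I_{m}$. Hence $C_{i}\subset\overline{W_{i}}$, and $C_{i}\cup W_{i}$ is a connected dense subset of $\overline{W_{i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Proposition \ref{nec} shows that (a) implies (b) for all small $\delta$. Now suppose that $X$ has no free arc and $K$ is the normal closure of $K_{\varepsilon}$ and simple closed curves $C_{1},...,C_{l}$.

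Choose $r\leq\frac{\varepsilon}{5}$ so small that any two points of $C_{i}$ at distance less than $3r$ are joined by a subarc of $C_{i}$ of diameter less than $\varepsilon$. An $r$-loop in the $r$-neighborhood of $C_{i}$ is freely $3r$-homotopic to a $3r$-loop on $C_{i}$. The latter is $\varepsilon$-homotopic to a fine subdivision of a loop in $C_{i}$, made of such subarcs. Every loop in $C_{i}$ lies in $K$, so $C_{i}$ is $r$-flat for $K$.

Put $\delta:=\frac{r}{2}$ and apply Proposition \ref{nec} to $E_{\varepsilon}$. After adding the resulting curves to our list, $K$ is the normal closure of $K_{\delta}$ and simple closed curves $C_{1},...,C_{k}$, all $r$-flat for $K$. Take the sets $W_{i}$ from Lemma \ref{open} with $\eta=\delta$, and define
\[
E:=E_{\delta}\cup\bigcup_{i=1}^{k}(W_{i}\times W_{i}).
\]
This entourage is open, so (C1) holds. For pairs in $E_{\delta}$, (C2) follows by subdividing a geodesic. If $x,y\in W_{i}$ then $W_{i}\subset B(x,E)\cap B(y,E)$, and $x,y$ are joined by arbitrarily fine chains in $W_{i}$ because $\overline{W_{i}}$ is connected. So $E$ is chained.

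Since $C_{i}\subset\overline{W_{i}}$, a fine subdivision of $C_{i}$ is freely $\delta$-homotopic to a $\delta$-loop in $W_{i}$. That loop lies in an $E$-ball, so it is $E$-null. Thus $K\subset K_{E}$.

For the reverse inclusion, choose a $\delta$-system with $\gamma_{xy}\subset W_{i}$ whenever $x,y\in W_{i}$, and consider an $E$-triad $x,y,z$. If its three pairs are in $E_{\delta}$ then $\lambda_{xyz}$ is $\delta$-null. Otherwise we may assume that $x,y\in W_{i}$. As the sets $W_{j}$ are disjoint, either $z\in W_{i}$, or else $z$ is at distance less than $\delta$ from both $x$ and $y$. In either case $\lambda_{xyz}$ lies in the $\delta$-neighborhood of $W_{i}$, hence in the $r$-neighborhood of $C_{i}$, and so it belongs to $K$. Lemma \ref{gen} gives $K_{E}\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The graph is given in Example \ref{necklace}. If (C1) is omitted, Proposition \ref{nec} still applies. The construction above then works in any Peano continuum, with $W_{i}$ a countable dense subset of $C_{i}$ chosen to miss $W_{1},...,W_{i-1}$.
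\end{proof}

\begin{proof}[Proof of Corollaries \ref{manifold} and \ref{torus}]
In a compact manifold, $K_{\delta}$ is trivial for small $\delta$. In dimension at least $2$ there are no free arcs, and Theorem \ref{char} applies. In dimension $1$, the normal closure of a set of simple closed curves is trivial or all of $\pi_{1}$, and both groups have the form $K_{\delta}$.

The nontrivial classes of simple closed curves on the torus are the primitive vectors of $\mathbb{Z}^{2}$. If $K$ contains one of them then $\mathbb{Z}^{2}/K$ is cyclic. Conversely, if $\mathbb{Z}^{2}/K$ is cyclic, there are a basis $u,v$ and $k\geq0$ such that $K$ is generated by $u$ and $kv$. Then $K$ is also generated by the primitive vectors $u$ and $u+kv$.
\end{proof}

\section{Spaces with Many Entourage Covers}

We first need many independent relators. The reversal move in the next proof is due to Kotzig (\cite{K}).

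\begin{lemma}
\label{euler}Let $\Gamma$ be a connected simple $4$-regular graph with $M$ vertices, where $M$ exceeds a suitable absolute constant. There is a set $\mathcal{S}$ of at least $2^{M/7}$ Euler circuits of $\Gamma$, none of which lies in the normal closure of the others in $\pi_{1}(\Gamma)$.
\end{lemma}

\begin{proof}
At each vertex, an Euler circuit divides the four edges into two pairs according to its two passages. Reversing the part of the circuit between these passages changes the pairing at that vertex and at no other. So if pairings at the first $k$ vertices are realized by some Euler circuit, there are at least two realizable ways to extend them to the next vertex. Selecting exactly two at each stage gives a binary tree whose $2^{M}$ leaves are distinct Euler circuits. At most $2^{M-j}$ leaves have prescribed pairings at $j$ given vertices.

Let $q:=\lceil M/3\rceil$. A subpath with $q$ edges determines the pairings at $\frac{q-1}{2}$ or more vertices, and each circuit has $2M$ such subpaths. A greedy choice therefore gives at least $2^{(q-1)/2}/(2M)\geq2^{M/7}$ leaves, no two of which share a subpath with $q$ edges in either direction. Let $\mathcal{S}$ be this set.

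Identifying all vertices maps $\pi_{1}(\Gamma)$ to the free group on the edges. Each circuit becomes a cyclically reduced word of length $2M$ that uses every letter once. All pieces have length at most $q-1<\frac{2M}{6}$, so these words satisfy the small cancellation condition $C^{\prime}(\frac{1}{6})$, as does every subset of them. By Greendlinger's Lemma (\cite{LS}, Chapter V, Section 4), a nontrivial reduced word in the normal closure of a $C^{\prime}(\frac{1}{6})$ set contains more than half of a cyclic permutation of a relator or its inverse. No member of $\mathcal{S}$ contains that much of another.
\end{proof}

\begin{proposition}
\label{many}Let $R\geq1$ be an integer, and let $\Gamma$ and $M$ be as in Lemma \ref{euler}, with $\Gamma$ of girth at least $51R$. There is a compact geodesic space $X$ such that, for $\varepsilon=90$,
\[
C(X,\tfrac{\varepsilon}{2})\leq\frac{1350M}{R},\qquad C(X,\tfrac{\varepsilon}{4})\leq4500M,\qquad NC(\varepsilon)\geq2^{2^{M/7}}.
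\]
\end{proposition}

\begin{proof}
Give the edges of $\Gamma$ length $20$. Then any loop in $\Gamma$ that stays within $500R$ of a point is null-homotopic.

\textit{Step 1: The space.} For each $s\in\mathcal{S}$ take a separate circle $Z_{s}$ of length $40M$, with intrinsic metric $d_{s}$, and a local isometry $f:Z_{s}\rightarrow\Gamma$ that traverses $s$ once. Mark the points of $Z_{s}$ whose images are at distance $\frac{1}{2},\frac{3}{2},...,\frac{19}{2}$ from the nearest vertex. Consecutive marked points are at distance $1$. We give each marked point $p$ a label and a number.

If $f(p)$ is within $5$ of the midpoint of an edge $e$, its \textit{label} is $e$. Otherwise $p$ is within $5$ of a passage of $s$ through a vertex, from $e$ to $e^{\prime}$ say, and its label is $\{e,e^{\prime}\}$. We call the labels $e$ and $\{e,e^{\prime}\}$ \textit{incident}. There are at most $8M$ labels. Because $s$ uses each edge once, every label occurring on $Z_{s}$ occupies a single block of ten consecutive marked points. Moreover, two blocks of $Z_{s}$ are adjacent if and only if their labels are incident.

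Cut each $s$ into $m:=\lceil2M/R\rceil$ \textit{runs} of $R$ consecutive edges, the last of which may be shorter. Let $P_{1},...,P_{m}$ be the runs of one fixed circuit. Any $k$ runs of $s$ contain more than $(k-1)R$ edges, so they share edges with at least $k$ of the $P_{i}$. By Hall's Marriage Theorem we may number the runs of $s$ from $1$ to $m$ so that the $i$th shares an edge with $P_{i}$. The \textit{number} of a marked point is the number of its run.

Now add new points, called \textit{hubs}: one point $w_{\ell}$ for each label $\ell$ that occurs, and points $v_{1},...,v_{m}$. For each marked point $p$ with label $\ell$ and number $i$, attach a new tripod whose legs have lengths $10$, $10$, $30$ and end at $p$, $w_{\ell}$, $v_{i}$, respectively. The result is a finite connected metric graph $Z$.

Extend $f$ to $Z$ as follows. Send $w_{e}$ to the midpoint of $e$, send $w_{\{e,e^{\prime}\}}$ to the common vertex of $e$ and $e^{\prime}$, and send $v_{i}$ to a point of $P_{i}$. Collapse the first leg of each tripod to $f(p)$, and map the other two legs at constant speed onto shortest paths. These paths have lengths at most $5$ and $40R$, so $f$ is $2R$-Lipschitz.

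Let $Q$ be a circle of length $900$, and let $X:=Z\times Q$ with the sum of the two metrics, which is geodesic. Let $h:\pi_{1}(X)\rightarrow\pi_{1}(\Gamma)$ be induced by the projection to $Z$ followed by $f$. A loop whose projection stays within $135$ of a point is killed by $h$. In particular $h(K_{\varepsilon})$ is trivial, by (K2).

Every point of $Z$ is within $40.5$ of some $v_{i}$ and within $20.5$ of some hub. There are $450$ points of $Q$ such that every point of $Q$ is within $1$ of one of them. Since $41.5<\frac{\varepsilon}{2}$ and $21.5<\frac{\varepsilon}{4}$, we get $C(X,\frac{\varepsilon}{2})\leq450m$ and $C(X,\frac{\varepsilon}{4})\leq450(8M+m)$. The stated bounds follow because $R\leq M$.

\textit{Step 2: If $z,z^{\prime}\in Z_{s}$ are at distance less than $90$ in $Z$, then $d_{s}(z,z^{\prime})\leq110R$.} A shortest path from $z$ to $z^{\prime}$ consists of arcs on the circles and of excursions through the hubs. An excursion through a single $w$-hub has length $40$, one through a single $v$-hub has length $80$, and any other has length at least $100$.

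If there is no excursion, the claim is clear. If there is exactly one, its ends lie on $Z_{s}$ and have the same label or the same number, so they are within $20R$ along $Z_{s}$. The only other possibility is two excursions of length $40$, separated by an arc of length at most $9$ on some $Z_{t}$. The ends of that arc have equal or incident labels. Hence so do the start of the first excursion and the end of the second. These two points lie on $Z_{s}$, so they are within $19$ along $Z_{s}$. In all cases $d_{s}(z,z^{\prime})\leq90+20R\leq110R$.

It follows that $f$ takes any path of length less than $90$ from $z$ to $z^{\prime}$, and a shortest arc of $Z_{s}$ between them, to homotopic paths; together the two images have length at most $290R$. Therefore
\begin{equation}
h\text{ takes every }\varepsilon\text{-loop in }Z_{s}\times Q\text{ to a conjugate of a power of }s.\label{power}
\end{equation}

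\textit{Step 3: The entourages.} Let $D_{s}$ be the set of pairs $x=(z,a)$, $y=(z^{\prime},a^{\prime})$ in $Z_{s}\times Q$ such that
\[
d_{s}(z,z^{\prime})<1\quad\text{or}\quad d(a,a^{\prime})>180.
\]
For $\mathcal{A}\subset\mathcal{S}$ put $E=E(\mathcal{A}):=E_{\varepsilon}\cup\bigcup_{s\in\mathcal{A}}D_{s}$. The set $D_{s}$ is relatively open in $(Z_{s}\times Q)^{2}$, and the unmarked points of $Z_{s}$ form an open subset of $Z$ that is dense in $Z_{s}$. This gives (C1).

For (C2), let $(x,y)\in D_{s}$ with $s\in\mathcal{A}$. If $d_{s}(z,z^{\prime})<1$, let $L_{xy}:=J\times Q$, where $J$ is the short arc from $z$ to $z^{\prime}$. Otherwise, let $b$ be the midpoint of a longest arc of $Q$ between $a$ and $a^{\prime}$. It is at distance at least $225$ from both. Put
\[
L_{xy}:=\big(\{z\}\times\{u:d(u,a^{\prime})>180\}\big)\cup\big(Z_{s}\times\{b\}\big)\cup\big(\{z^{\prime}\}\times\{u:d(u,a)>180\}\big).
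\]
In both cases $L_{xy}$ is a connected subset of $B(x,E)\cap B(y,E)$ containing $x$ and $y$. So $E$ is chained, and it has an $\varepsilon$-system with $\gamma_{xy}\subset L_{xy}$ for all $(x,y)\in E\setminus E_{\varepsilon}$.

\textit{Step 4: The covers are distinct.} We claim that $h(K_{E})$ lies in the normal closure of $\mathcal{A}$. By Lemma \ref{gen} it is enough to consider $\lambda_{xyp}$ for an $E$-triad $x,y,p$. If all three pairs are in $E_{\varepsilon}$, this loop is $\varepsilon$-null. So assume that $(x,y)\in D_{s}\setminus E_{\varepsilon}$ with $s\in\mathcal{A}$. Recall that the sets $Z_{t}\times Q$ are disjoint. If $p\in Z_{s}\times Q$, the whole loop lies in $Z_{s}\times Q$ and (\ref{power}) applies. If not, then $p$ is at distance less than $90$ from both $x$ and $y$. Hence $d(x,y)<180$, which forces $d_{s}(z,z^{\prime})<1$ and $\gamma_{xy}\subset J\times Q$. A chording of $\lambda_{xyp}$ then projects to within $135$ of $z$, and is killed by $h$. This proves the claim.

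Fix antipodal points $a,b\in Q$. The loop $Z_{s}\times\{a\}$ is taken by $h$ to $s$. If $s\in\mathcal{A}$, this loop lies in the $E$-ball about any point of $Z_{s}\times\{b\}$, so it lies in $K_{E}$. If $s\notin\mathcal{A}$, it does not lie in $K_{E}$, by the claim and Lemma \ref{euler}. So $K_{E(\mathcal{A})}$ determines $\mathcal{A}$, and $NC(\varepsilon)\geq2^{|\mathcal{S}|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}.2]
By rescaling we may take $\varepsilon=90$. Put
\[
R:=\left\lfloor \frac{\log_{3}n}{102}\right\rfloor ,\qquad M_{1}:=\min\left\{\frac{nR}{1350},\frac{N}{4500}\right\}.
\]
For large $n$ we have $R\geq1$ and $3^{51R}\leq\sqrt{n}\leq M_{1}$. By a theorem of Erd\H{o}s-Sachs (\cite{ES}), for every $g\geq3$ there is a $4$-regular graph of girth at least $g$ with at most $3^{g}$ vertices. Take a component of such a graph for $g=51R$. It has connected covers of every finite degree, and passing to a cover does not decrease girth. So there is a connected $4$-regular graph of girth at least $51R$ whose number of vertices $M$ satisfies $\frac{M_{1}}{2}\leq M\leq M_{1}$. Proposition \ref{many} now gives the required space, because $M$ is at least an absolute constant times $\min\{n\log_{2}n,N\}$.
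\end{proof}

\section{Examples}

\begin{example}
\label{surfaces}\rm Let $X$ be a closed orientable surface of positive genus and $k\geq2$. The kernel $K$ of $\pi_{1}(X)\rightarrow H_{1}(X;\mathbb{Z}/k)$ has finite index, so it is finitely generated. The integral homology class of a simple closed curve is zero or primitive, so every simple closed curve in $K$ is null-homologous. But $K$ contains classes that are not null-homologous. Hence $K$ does not correspond to an entourage cover, and the criterion of \cite{P} for higher dimensions fails on $X$.

On the M\"{o}bius Band, the essential simple closed curves represent the core and its square, up to orientation. So its entourage covers are exactly the trivial, double and universal covers. The double cover was found in \cite{P} by a convergence argument.
\end{example}

\begin{example}
\label{necklace}\rm A \textit{bead} consists of two vertices joined by three edges, called \textit{strands}, colored $1,2,3$. Let $X$ be a necklace of $20$ beads, with consecutive beads joined by single edges called \textit{links}. Let $C_{i}$ be the simple closed curve made of all links and all strands of color $i$, and let $K$ be the normal closure of $C_{1},C_{2},C_{3}$. Then (b) holds. We suppose that $K=K_{E}$ with $E$ chained and derive a contradiction.

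The curves $C_{i}$ are linearly independent in $H_{1}(X)$, and a cycle in their span has the same coefficient on all strands of one color. So they are the only simple closed curves in $K$. By Lemmas \ref{moves} and \ref{hull}, every loop in the closure of a hull lies in $K$. Consequently:

\begin{itemize}
\item[($\ast$)] The closure of a hull, and in particular of an $E$-ball, never contains two strands of the same bead.
\end{itemize}

By (C2) and compactness, the points of any pair $(x,y)\in E$ lie in one component of the closure of $B(x,E)\cap B(y,E)$. As $X$ is a finite graph, they are joined there by a possibly degenerate arc $a_{xy}$. Take $\delta$ so small that $E_{\delta}\subset E$ and $K_{\delta}$ is trivial. Choose these arcs symmetrically, using geodesics when $d(x,y)<\delta$. Slightly moving fine subdivisions of them gives a $\delta$-system. So by Lemma \ref{gen}, $K$ is the normal closure of the loops $a_{xy}\ast a_{yz}\ast a_{zx}$, each of which lies in the closure of its hull. By Lemma \ref{scc} and linear independence, each $C_{i}$ is contained in $a_{xy}\cup a_{yz}\cup a_{zx}$ for some triad. Fix one such triad for each color.

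The \textit{window} of a link is its union with the two adjacent beads. A point lies in at most two windows, so some link $e$ has a window containing none of the nine points of our triads. For each color $i$, one of the three arcs of its triad meets the interior of $e$. That arc ends outside the window, so it contains $e$ and a strand of each adjacent bead. By ($\ast$) these strands have color $i$. Thus there is a point $x_{i}$ outside the window such that $\overline{B(x_{i},E)}$ contains $e$ and both adjacent strands of color $i$.

The points $p\in B(x_{i},E)$ in the interior of $e$ are dense in $e$. For each of them, the arc $a_{px_{i}}$ leaves the window, so it contains a strand of one of the two beads. Applying ($\ast$) to $B(x_{i},E)$ shows that this strand has color $i$. The strand also lies in $\overline{B(p,E)}$. By passing to a subinterval once for each color, we find an open interval $U\subset e$ such that, for each color, one fixed strand occurs for a dense set of $p\in U$. Two of these three strands belong to the same bead. Let $t$ and $t^{\prime}$ be their interiors.

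Then $E$ is dense in the open set $U\times(t\cup t^{\prime})$, and by (C1) so is the interior of $E$. Hence for every open interval $I\subset t\cup t^{\prime}$, the set of $p\in U$ for which $B(p,E)$ meets $I$ contains a dense open subset of $U$. Letting $I$ run over a countable base, the Baire Category Theorem gives a point $p$ such that $B(p,E)$ is dense in $t\cup t^{\prime}$. This contradicts ($\ast$).
\end{example}

\end{document}
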